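\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Maximal enhancement of localization in weak one-dimensional correlated potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly correlations can enhance localization in a weakly disordered Kronig-Penney chain of given variance. Let $g^2$ be the inverse localization length for white noise. We prove that, as $g\to0$, the largest inverse localization length that can be maintained throughout a window of Bloch phases of width $2xg$ is $gF(x)$, with an explicit function $F$. The upper bound covers all stationary ergodic potentials, and we construct random sequences that approach it. A sinusoidal potential is optimal if and only if $x\le0.5524\ldots$. For wider windows, potentials with localized states inside the window outperform every band-gap structure.
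\end{abstract}

\maketitle

A wave in a weak one-dimensional potential is reflected mainly by the spatial harmonic at twice its Bloch phase $\mu$. In the Born approximation the inverse localization length is therefore \cite{IK,review}
\begin{equation}\label{born}
\lambda=g^2\,W(2\mu).
\end{equation}
Here $g^2$, proportional to the variance $\sigma^2$, is the white-noise value, and $W$ is the normalized power spectrum of the disorder. Kuhl, Izrailev and Krokhin \cite{KIK} concentrated $W$ in a window of width $\Delta\mu$. Equation (\ref{born}) then gives an enhancement factor $\pi/(2\Delta\mu)$, and they observed strongly enhanced localization in a microwave waveguide.

This factor diverges as the window shrinks, and Eq.~(\ref{born}) does not say where the growth stops or which potential is best. Later work added higher orders of the Born series \cite{Lugan} and optimized finite two-dimensional lattices numerically \cite{BA}. Two nonperturbative restrictions are known for periodic Zakharov-Shabat operators: an identity for the integral of $\lambda$, and a bound on its maximum \cite{KK}. A related sum rule limits the performance of dielectric mirrors, but is far from tight for narrow bands \cite{Kats}. To our knowledge, the optimum over a window has not been found in any of these settings.

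In this Letter we find it for weak disorder in the regime $\Delta\mu\sim g$, where the Born series has no small parameter. We regard $\lambda$ as a subharmonic function of complex energy \cite{CS} and use a quasimomentum map in the manner of Refs.~\cite{MO,KK,HR}. The problem then becomes a linear program, which we solve together with its dual.

The model is the Kronig-Penney chain with unit spacing,
\begin{equation}\label{KP}
-\psi''+\sum_n(U+\varepsilon_n)\delta(r-n)\psi=E\psi,\qquad E=k^2,\qquad
2\cos\mu=2\cos k+U\frac{\sin k}{k}.
\end{equation}
A real sequence $\varepsilon_n$ is called admissible if it is stationary and ergodic, with $\langle\varepsilon_n\rangle=0$ and $\langle\varepsilon_n^2\rangle\le\sigma^2$. Periodic and quasiperiodic sequences with a random origin are included. Just before the $n$th scatterer we expand $\psi$ in the two Bloch waves of the clean chain, each normalized to 1 there. The amplitudes $X_n=(A_n,B_n)^{\rm T}$ obey $X_{n+1}=T_nX_n$, where
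\begin{equation}\label{T}
T_n=\begin{pmatrix}e^{i\mu}&0\\0&e^{-i\mu}\end{pmatrix}
\begin{pmatrix}1-iu_n&-iu_n\\ iu_n&1+iu_n\end{pmatrix},\qquad
u_n=\frac{\varepsilon_n\sin k}{2k\sin\mu}.
\end{equation}
The inverse localization length is the Lyapunov exponent $\lambda=\lim N^{-1}\langle\ln\|T_{N-1}\cdots T_0\|\rangle$. We fix $k_0>0$ inside a band, with $0<\mu_0<\pi$ and $\mu_0\ne\pi/2$, and put
\begin{equation}
g^2=\frac{\sigma^2\sin^2k_0}{8k_0^2\sin^2\mu_0},\qquad \mu=\mu_0+gz,\qquad z=t+iy .
\end{equation}
The window is $I=[-x,x]$ in the variable $t$, with $x>0$ fixed.

The optimal profile is defined for $y>0$ by
\begin{equation}\label{K}
K'(z)=\frac{z^2-p^2}{R(z)},\qquad R(z)=\sqrt{(z^2-c^2)(z^2-b^2)},
\end{equation}
with $R\sim z^2$ and $K=z+O(1/z)$ at infinity. Let $\tau$ be the positive root of $\tau\tanh\tau=1$, and let $x_c=1/\cosh\tau=0.5524\ldots$. For $x\le x_c$ we take $c=p=0$ and $b=1$, so that $K=\sqrt{z^2-1}$. For $x>x_c$ the numbers $0<c<p<x<b$ are determined by
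\begin{equation}\label{cond}
J\equiv\int_0^\infty\!\Big[\frac{|R(is)|}{s^2+x^2}-1\Big]ds=0,\qquad
\int_c^x\frac{t^2-p^2}{|R(t)|}\,dt=0,\qquad b^2+c^2-2p^2=1 .
\end{equation}
We set $\gamma_*={\rm Im}\,K$, extended evenly in $y$, and $F(x)=\gamma_*(x)$. Explicitly,
\begin{equation}\label{F}
F(x)=\sqrt{1-x^2}\quad(x\le x_c),\qquad
F(x)=\int_x^b\frac{t^2-p^2}{|R(t)|}\,dt\quad(x>x_c).
\end{equation}
Our result consists of three statements.

{\bf (A)} {\it The supremum over admissible sequences satisfies}
\begin{equation}\label{main}
\lim_{\sigma\to0}\ \frac1g\,\sup_{\varepsilon}\ \inf_{t\in I}\lambda(\mu_0+gt)=F(x).
\end{equation}

{\bf (B)} {\it If only sequences with no spectrum in the window are allowed, the limit is $\sqrt{1-x^2}$ for $x<1$, attained by a sinusoid, and it cannot be positive for $x\ge1$. This is strictly less than $F(x)$ exactly when $x>x_c$.}

{\bf (C)} {\it For any family of sequences that attains the limit (\ref{main}), $\lambda(\mu_0+gz)/g\to\gamma_*(z)$ in $L^1_{\rm loc}(\mathbb C)$.}

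Thus the best possible enhancement factor is $F(x)/g$. A periodic sequence has $\lambda=0$ on its spectrum, so (B) limits all periodic designs. By the Thouless formula \cite{Thouless}, the Laplacian of $\lambda$ is $2\pi$ times the density of states. Hence (C) also fixes the density of states: relative to the clean chain, it converges weakly to $\rho(t)={\rm Re}\,K'(t+i0)$.

We first check that the profile exists and describe its shape. On the real axis $R$ is positive for $|t|>b$, negative for $|t|<c$, and equal to $i\,{\rm sgn}(t)|R|$ on the two gaps $c<|t|<b$. It follows that $\gamma_*=0$ for $|t|\ge b$, that $\gamma_*$ is constant for $|t|\le c$, and that $d\gamma_*/dt=(p^2-t^2)/|R|$ on $(c,b)$. For $x>x_c$ the second condition in (\ref{cond}) gives $\gamma_*(c)=\gamma_*(x)$. The profile therefore has a plateau of height $F>0$, rises above it in each gap, returns to $F$ at the edge of the window, and falls to zero at $\pm b$.

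For all $x$ we have $\gamma_*\ge F$ on $I$. Also $\rho\ge0$, with $\rho=0$ on the gaps and $\rho>0$ on the plateau. Since $\nabla^2\gamma_*=2\rho(t)\delta(y)$, the function $\gamma_*$ is subharmonic. Comparing the Poisson integral with the expansion of $K$ at infinity gives
\begin{equation}\label{area}
\int\gamma_*(t)\,dt=\frac\pi2\,(b^2+c^2-2p^2)=\frac\pi2 .
\end{equation}

To solve (\ref{cond}), drop the last condition and fix $b=1$ and $c\in(0,1)$. The integral $J$ decreases strictly with $x$, is positive at $x=c$, and is negative at $x=1$. This determines $x$ continuously. The second condition then determines $p\in(c,x)$. The first two conditions are scale invariant, and $b^2+c^2-2p^2>0$ by the first equality in (\ref{area}). The last condition can therefore be met by rescaling. At $c=0$, $b=1$, direct integration gives
\begin{equation}\label{J0}
J=\sqrt{1-x^2}\ {\rm artanh}\sqrt{1-x^2}-1,
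\end{equation}
which is nonnegative exactly for $x\le x_c$. As $c\to0$, the weight $1/|R|$ concentrates at $t=0$, so $p\to0$ and the rescaled $x$ tends to $x_c$. As $c\to1$, we have $b^2+c^2-2p^2\to0$ and the rescaled $x$ diverges. Hence every $x>x_c$ occurs. Uniqueness of the parameters will follow from the proof of (C).

We now turn to the upper bound, starting with two estimates at complex $\mu$. Here $z$ stays in a bounded set, $g\to0$, and the error terms are uniform over admissible sequences. Let $v_n$ be the real value of $u_n$ at $\mu_0$. Then $\langle v_n^2\rangle\le2g^2$ and $u_n=v_n(1+O(g))$. For any solution define
\[
e_n=\frac{|B_n|^2-|A_n|^2}{\|X_n\|^2},\qquad w_n=\frac{2\bar A_nB_n}{\|X_n\|^2},\qquad e_n^2+|w_n|^2=1 .
\]
Equation (\ref{T}) gives
\begin{align}
\|X_{n+1}\|^2/\|X_n\|^2&=1+2gy\,e_n+2v_n\,{\rm Im}\,w_n+O(g^2+v_n^2),\label{step}\\
w_{n+1}^2&=e^{-4i\mu_0}w_n^2+O(g+|v_n|).\label{rot}
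\end{align}
Neither relation requires $v_n$ to be small, because the first is quadratic in $u_n,\bar u_n$ and the second involves only bounded quantities.

Let $[\,\cdot\,]$ denote the average over $N$ sites, with $N$ so large that $[v^2]\le2g^2(1+g)$ and $N^{-1}<g$. Almost surely all large $N$ qualify. Since $e^{4i\mu_0}\ne1$, averaging (\ref{rot}) gives $[w^2]=O(g)$, and so $[({\rm Im}\,w)^2]=\frac12[|w|^2]+O(g)$. We apply $\ln(1+a)\le a$ to (\ref{step}) and use the Cauchy-Schwarz inequality. The growth rate of any solution is then at most
\[
g|y|\,[e^2]^{1/2}+g\big([|w|^2]+O(g)\big)^{1/2}+O(g^2).
\]
A second use of that inequality, together with $\det T_n=1$, gives
\begin{equation}\label{up}
0\le\lambda(\mu_0+gz)\le g\sqrt{1+y^2}+O(g^2).
\end{equation}

For the second estimate take $y>0$. The flux $j={\rm Im}(\bar\psi\psi')$ is continuous at the scatterers and obeys $j'=-{\rm Im}E\,|\psi|^2$. The cone $\{j\,{\rm Im}E\le0\}$ is therefore invariant. Up to a nonzero real factor, $j=|B|^2-|A|^2+O(g)\|X\|^2$. In the clean chain $A_n/B_n\to0$, which fixes the orientation of the cone: it contains $\{|A|\le|B|/2\}$ and lies in $\{|A|\le2|B|\}$.

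Apply the product $\Pi=T_{N-1}\cdots T_0$ to the vectors $(a,1)^{\rm T}$ with $|a|\le1/2$. The second component of the image cannot vanish, so $|\Pi_{21}|<2|\Pi_{22}|$. The cone condition then bounds both entries of the first row by $12|\Pi_{22}|$. Hence $\lambda$ is a locally bounded limit of the harmonic functions $N^{-1}\langle\ln|\Pi_{22}|\rangle$, and it is harmonic for $y>0$.

Inside the cone we also have $\ln|B_{n+1}/B_n|\ge gy-C|u_n|$, with an absolute constant $C$. For $|u_n|\le1/6$ this follows from $B_{n+1}/B_n=e^{-i\mu}\{1+iu_n(1+A_n/B_n)\}$. For $|u_n|>1/6$ it follows from $\sqrt5\,|B_{n+1}|\ge\|X_{n+1}\|\ge|B_n|/\|T_n\|$. Consequently,
\begin{equation}\label{low}
\lambda(\mu_0+gz)\ge g(y-2C).
\end{equation}

The functions $\lambda(\mu_0+gz)/g$ are even in $y$. They are subharmonic, being decreasing limits, along $N=2^m$, of averaged logarithms of norms of analytic matrices. Take any family of admissible sequences with $g\to0$. By (\ref{up}) and the compactness theorem for subharmonic functions \cite{Hormander}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\gamma$, and $\limsup\lambda/g\le\gamma$ at every point. In particular, if $\inf_I\lambda/g\to\Lambda$, then $\gamma\ge\Lambda$ on $I$.

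By (\ref{up}) and (\ref{low}), $\gamma-y$ is bounded and harmonic for $y>0$. Writing $P_y$ for the Poisson kernel, we obtain
\begin{equation}\label{class}
\gamma=|y|+P_{|y|}*f,\qquad f\ge0,\qquad \int f\,dt=\pi\lim_{y\to\infty}y\{\gamma(iy)-y\}\le\frac\pi2,
\end{equation}
with $f$ bounded. Moreover, $\gamma$ is nondecreasing in $y\ge0$. Indeed, for $h>0$ the function $\gamma(z+ih)-\gamma(z-ih)$ is bounded and superharmonic in the upper half-plane and vanishes on the real axis, so it is nonnegative. This monotonicity expresses positivity of the density of states, and it is the information that a sum rule alone misses.

To exploit it we introduce the dual function
\begin{equation}\label{Q}
Q'(z)=\frac{R(z)}{z^2-x^2},\qquad Q=z+O(1/z),\qquad \phi(t)=-{\rm Im}\,Q(t+i0).
\end{equation}
It has two properties. First, ${\rm Re}\,Q'=P_y*\omega$ for a positive measure $\omega$. This measure has density $|R|/|t^2-x^2|$ on $|t|<c$ and on $|t|>b$, and an atom of mass $\pi|R(x)|/2x$ at each of the points $\pm x$.

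Second, $\phi\ge0$. To see this, note that $\phi$ is even, vanishes for $|t|\ge b$, and is constant for $|t|\le c$. Integrating along the imaginary axis gives $\phi(0)=J$, which is zero for $x>x_c$ and nonnegative for $x\le x_c$. On $(c,b)$ we have $\phi'=|R|/(x^2-t^2)$. Thus $\phi$ rises to a logarithmic singularity at $x$ and then falls to zero, so it is positive on the gaps.

We have ${\rm Im}\,Q=y-P_y*\phi$, and therefore $P_y*\omega=1-\partial_yP_y*\phi$. Multiply this by $f$ at $y=\eta>0$ and integrate. The symmetry of the Poisson kernel gives
\begin{equation}\label{id}
\int(P_\eta*f)\,d\omega+\int\phi(t)\,\partial_y\gamma(t+i\eta)\,dt=\int f\,dt+\int\phi\,dt .
\end{equation}
For $\gamma=\gamma_*$ we let $\eta\to0$. The second integral tends to zero by dominated convergence, because $\phi\rho=0$. On the support of $\omega$, the function $\gamma_*$ equals $F$ inside $I$ and zero outside. Hence $F\omega(I)=\pi/2+\int\phi$. Subtracting this from (\ref{id}), we find for any $\gamma$ with $\gamma\ge\Lambda$ on $I$
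\begin{multline}\label{dual}
(F-\Lambda+\eta)\,\omega(I)=\int_I\{\gamma(t+i\eta)-\Lambda\}\,d\omega+\int_{|t|>b}(P_\eta*f)\,d\omega\\
+\int\phi\,\partial_y\gamma(t+i\eta)\,dt+\Big(\frac\pi2-\int f\,dt\Big).
\end{multline}
All four terms on the right are nonnegative. Letting $\eta\to0$ gives $\Lambda\le F$, the upper bound in (A).

If $\Lambda=F$, all four terms tend to zero. By Fatou's lemma, $f=F$ almost everywhere on $(-c,c)$ and $f=0$ almost everywhere on $|t|>b$. The measures $2\partial_y\gamma(t+i\eta)\,dt$ converge weakly to $\nabla^2\gamma$, so the third term shows that $\gamma$ is harmonic across the gaps. (For $c=0$ the isolated point $t=0$ is removable.) The difference $\gamma-\gamma_*$ is then bounded and harmonic outside the support of $\rho$. It tends to zero on that support, except possibly at finitely many endpoints. By the maximum principle $\gamma=\gamma_*$. Every subsequential limit is thus $\gamma_*$, which proves (C) and the uniqueness of $c,p,b$.

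For the bound in (B), suppose that the window contains no spectrum. Then $\lambda$, and hence $\gamma$, is harmonic across $(-x,x)$. For any $x<1$ we use (\ref{Q}) with $c=0$, $b=1$, and compare with ${\rm Im}\sqrt{z^2-1}$. This gives (\ref{dual}) with $\sqrt{1-x^2}$ in place of $F$. Now $\phi$ may be negative, but only on a compact subset of $(-x,x)$, where $\partial_y\gamma(t+i\eta)\to0$ uniformly. Hence $\Lambda\le\sqrt{1-x^2}$. Shrinking the window gives $\Lambda=0$ for $x\ge1$. For $x_c<x<1$, the function ${\rm Im}\sqrt{z^2-1}$ is subharmonic, satisfies (\ref{class}), and differs from $\gamma_*$. The uniqueness just proved therefore gives $F(x)>\sqrt{1-x^2}$.

It remains to construct sequences that approach the bounds. We design one block of scatterers by inverse scattering and repeat it with random phases. The block has an envelope $q(s)$, $0\le s\le\ell$, which enters the coupled-mode equations
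\begin{equation}\label{cm}
Y'=\begin{pmatrix}0&\bar q\,e^{-2its}\\ q\,e^{2its}&0\end{pmatrix}Y,\qquad Y(0)=1,\qquad
Y(\ell)=\begin{pmatrix}\alpha&\bar\beta\\ \beta&\bar\alpha\end{pmatrix},
\end{equation}
where $|\alpha|^2=1+|\beta|^2$. We claim that for any $\epsilon>0$ there are a length $\ell$ and a step function $q$ such that
\begin{equation}\label{block}
\frac1\ell\int_0^\ell|q|^2ds<1,\qquad \frac1\ell\ln|\alpha(t)|\ge F-\epsilon\quad\text{for all }t\in I .
\end{equation}
We obtain $q$ by prescribing $\beta$ as an entire function of exponential type, a device used in nonlinear Fourier synthesis \cite{Wahls}.

Put $\nu(t)=\pi^{-1}\int_0^t\rho$, which is at most a constant times $t$. Then
\[
\gamma_*(z)=\gamma_*(0)+\int_0^\infty\ln|1-z^2/t^2|\,d\nu(t).
\]
Indeed, the right side minus the left is harmonic, even, zero at the origin, and bounded above by $O(|z|)$. For a large integer $L$, let $t_m>0$ be the points at which $\lfloor L\nu\rfloor$ jumps, and define
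\[
G(z)=e^{L\gamma_*(0)}\prod_m(1-z^2/t_m^2).
\]
Fix a small $\delta>0$. In what follows $C$ depends only on $x$ and $\delta$. The function $\Theta=\lfloor L\nu\rfloor-L\nu$ obeys $|\Theta|\le\min(1,CLt)$. Integration by parts gives, for $|y|\ge\delta$,
\begin{equation}\label{atom}
\big|\ln|G|-L\gamma_*\big|=\Big|\int_0^\infty\Theta(t)\,{\rm Re}\frac{2z^2}{t(t^2-z^2)}\,dt\Big|\le C\ln\{L(2+|z|)\}.
\end{equation}
Here the range $t>2|z|$ contributes $O(1)$, and on the remaining range the kernel is at most $2/t+1/|t-z|+1/|t+z|$. Since $|G|$ increases with $|y|$, it follows that $G$ has exponential type at most $L$.

We now set $\ell=(1+\delta)L$ and
\[
\beta_0(t)=e^{i\ell t-\delta L}\,G(t+i\delta)\Big(\frac{\sin\delta t}{\delta t}\Big)^{L}.
\]
For $\delta x\le1$, Eq.~(\ref{atom}) and the monotonicity of $\gamma_*$ in $y$ give
\begin{equation}\label{b1}
\ln|\beta_0(t)|\ge L(F-\delta-\delta^2x^2)-O(\ln L),\qquad t\in I .
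\end{equation}
On the whole real axis $|\beta_0|\le S\exp(LP_\delta*\gamma_*)$, where $S=\{L(2+|t|)\}^C|\sin(\delta t)/\delta t|^L$. Thus $\ln(1+|\beta_0|^2)\le2LP_\delta*\gamma_*+\ln(1+S^2)$. The integral of the last term is $O(\ln L)$ over $|t|<2/\delta$ and tends to zero outside. With (\ref{area}) we obtain
\begin{equation}\label{b2}
\frac1\pi\int\ln(1+|\beta_0|^2)\,dt\le L+O(\ln L)<\ell
\end{equation}
for large $L$, which we now fix.

Since $\beta_0=O(t^{-2})$, the Paley-Wiener theorem gives $\beta_0(t)=\int_0^\ell\hat\beta(s)e^{2its}ds$, with $\hat\beta$ continuous and zero at both ends. For $h=\ell/M$ consider the polynomial
\[
\beta_h=h\sum_{m=0}^{M-1}\hat\beta(mh)\,\zeta^m,\qquad \zeta=e^{2ith}.
\]
By Poisson summation, $\beta_h(t)=\beta_0(t)+O(h^2)$ uniformly for $|t|\le\pi/2h$.

We use the following form of the Schur algorithm (Ref.~\cite{TT}, Theorem 1 and Lemmas 2 and 6, transposed). Any polynomial $\beta_h(\zeta)$ of degree less than $M$ is the lower left entry of a product $V_{M-1}\cdots V_0$ with
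\[
V_m=\frac1{\sqrt{1-|\kappa_m|^2}}\begin{pmatrix}1&\bar\kappa_m\zeta^{-m}\\ \kappa_m\zeta^m&1\end{pmatrix},\qquad|\kappa_m|<1,
\]
and $-\sum_m\ln(1-|\kappa_m|^2)$ equals the mean of $\ln(1+|\beta_h|^2)$ over $|\zeta|=1$.

On the cell $mh\le s<(m+1)h$ we put $q=h^{-1}e^{i\arg\kappa_m}\,{\rm artanh}|\kappa_m|$. The mean just mentioned is $O(h)$, so $\max|\kappa_m|\to0$ as $h\to0$. Therefore $\int|q|^2ds$ converges to the left side of (\ref{b2}). The matrix $V_m$ is the exact propagator of (\ref{cm}) over the cell when $e^{2its}$ is frozen at $s=mh$. Since $\int|q|\,ds$ stays bounded, Gronwall's inequality gives $\beta=\beta_h+O(h)$ uniformly on $I$. Choosing $\delta$ small, then $L$ large, then $h$ small, we obtain (\ref{block}) from (\ref{b1}), (\ref{b2}) and $|\alpha|>|\beta|$.

We now divide the chain into blocks of $N=\lfloor\ell/g\rfloor$ sites, with the origin shifted uniformly modulo $N$. In each block we choose $\varepsilon_n$ so that
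\begin{equation}\label{seq}
v_n=2g\,{\rm Im}\big\{q(gn)\,e^{i\theta-2i\mu_0n}\big\},\qquad n=0,\dots,N-1,
\end{equation}
where the phases $\theta$ of different blocks are independent and uniform. By (\ref{block}), this sequence is admissible for small $g$, and $\varepsilon_n=O(\sigma)$. Its correlator vanishes at distances beyond $N$, so no power-law tail is needed.

For real $t$, the substitution $X_n={\rm diag}(e^{i\mu n},e^{-i\mu n})Y_n$ turns (\ref{T}) into
\[
Y_{n+1}-Y_n=iu_n\begin{pmatrix}-1&-e^{-2i\mu n}\\ e^{2i\mu n}&1\end{pmatrix}Y_n .
\]
After inserting (\ref{seq}), the coefficient consists of three parts. The first is $g$ times the matrix in (\ref{cm}), with $q\to qe^{i\theta}$ and $s=gn$. The second contains the factors $e^{\pm2i\mu_0n}$ and $e^{\pm4i\mu_0n}$, and its partial sums over a block are $O(g)$. The third is $O(g^2)$. Summation by parts and Gronwall's inequality show that the block matrix is $Y(\ell)+O(g)$, with $\beta\to\beta e^{i\theta}$. The error is uniform in $\theta$ and in $t\in I$.

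A real solution has $B=\bar A$, so one block multiplies its norm by $|\alpha+\bar\beta e^{-i\theta}\bar A/A|+O(g)$. As in the random-phase composition law \cite{ATAF}, Jensen's formula gives
\begin{equation}\label{jensen}
\int_0^{2\pi}\ln\big|\alpha+\bar\beta e^{-i\theta}\bar A/A\big|\,\frac{d\theta}{2\pi}=\ln|\alpha|
\end{equation}
for every incoming vector. The blocks are independent, and therefore
\[
\lambda(\mu_0+gt)\ge N^{-1}\{\ln|\alpha(t)|-O(g)\}\ge g\{F-\epsilon-o(1)\}
\]
at every point of the window. This completes the proof of (A).

The sinusoid in (B) is $v_n=2g\,{\rm Im}\,e^{i\theta-2i\mu_0n}$, with a single phase for the whole chain. In the frame rotating with $\mu_0$, and after removing $\theta$ by a constant diagonal conjugation, the same averaging gives the matrix
\[
\exp\Big\{\ell\begin{pmatrix}it&1\\1&-it\end{pmatrix}\Big\}+O(g)
\]
for every block. For $|t|\le x<1$ the limiting matrix is hyperbolic, with eigenvalues $\exp(\pm\ell\sqrt{1-t^2})$. A narrow cone around its expanding direction remains invariant under the $O(g)$ errors. Hence the window lies in a gap and $\lambda/g\to\sqrt{1-t^2}$ uniformly on $I$, which completes (B).

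Let us compare with the Born prediction of Ref.~\cite{KIK}, which in our units is $\lambda/g=\pi/4x$. By (\ref{area}), $F(x)<\pi/4x$ for every $x$, so no admissible potential maintains the Born value across the window. At $x_c$ the two values are $0.83$ and $1.42$.

For $x\to\infty$ we have $c/b\to1$. Put $a=(b-c)/2$ and $t=(b+c)/2+a\xi$. The first condition in (\ref{cond}) gives $x^2=(b^2+c^2)/2+O(a^2)$, so the edge of the window tends to $\xi=0$. The second places $p$ at $\xi=-2/\pi+o(1)$. On the gap,
\[
\gamma_*=a\Big\{\sqrt{1-\xi^2}+\frac2\pi\arccos\xi+o(1)\Big\},
\]
and so $F\sim2a$. Equation (\ref{area}) becomes $\pi/2=2xF+\pi F^2/4+o(F^2)$, or
\begin{equation}
F(x)=\frac{\pi}{4x}\Big\{1-\frac{\pi^2}{32x^2}+o(x^{-2})\Big\}.
\end{equation}
The Born value is thus recovered for wide windows, while for narrow ones the enhancement saturates at $1/g$. We note that the threshold ratio $F(x_c)/x_c=\sinh\tau=1.5089\ldots$ also occurs in an extremal problem for the zeros of entire functions solved by Eremenko and Yuditskii \cite{EY}.

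Within coupled-mode theory the bound is exact and applies to finite samples. Consider the system $A'=izA+\bar qB$, $B'=qA-izB$, with stationary ergodic $q$ and $\langle|q|^2\rangle\le1$. It satisfies
\[
(\ln\|X\|)'\le\sqrt{y^2+|q|^2},\qquad (|B|^2-|A|^2)'=2y\|X\|^2 .
\]
These relations give (\ref{up}), (\ref{low}) and the invariant cone with no error terms, so (\ref{class}) and (\ref{dual}) hold. Now take any Bragg grating of length $\ell$, with mean-square coupling at most $g^2$ and transmittance $\mathcal T=|\alpha|^{-2}$. Repeating it with random phases, using (\ref{jensen}) and rescaling, we obtain
\begin{equation}\label{grating}
\min_{|t|\le\Delta}\ \ln\frac1{\mathcal T(t)}\le2\ell g\,F(\Delta/g).
\end{equation}
By (\ref{block}), $F$ cannot be replaced by any smaller function. For every bandwidth, Eq.~(\ref{grating}) is strictly stronger than both the sum-rule bound $\pi\ell g^2/2\Delta$ and the peak bound $2\ell g$.

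The scope of the lattice result should be kept in mind: {\it i)} it is a limit $\sigma\to0$ at fixed $x$, and we give no rate of convergence; {\it ii)} the band center and band edges are excluded; {\it iii)} the block length $\ell$ and the ratio $\max|\varepsilon_n|/\sigma$ in (\ref{seq}) depend on the accuracy $\epsilon$; {\it iv)} absorption is neglected. We therefore make no quantitative comparison with the experiment \cite{KIK}. The proofs also cover the tight-binding Anderson model, with $\sin k/k$ replaced by 1 and the flux by its discrete form.

In conclusion, the largest factor by which correlations in a weak potential can enhance localization throughout a window of width $2xg$ is $F(x)/g$. Up to the critical width $x_c$, a sinusoid is optimal. Beyond it, every optimal potential has a finite density of states in the middle of the window, flanked by two gaps, and random sequences localize more strongly than any periodic one.

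\begin{thebibliography}{99}
\bibitem{IK} F.~M.~Izrailev and A.~A.~Krokhin, Phys. Rev. Lett. {\bf 82}, 4062 (1999).
\bibitem{review} F.~M.~Izrailev, A.~A.~Krokhin, and N.~M.~Makarov, Phys. Rep. {\bf 512}, 125 (2012).
\bibitem{KIK} U.~Kuhl, F.~M.~Izrailev, and A.~A.~Krokhin, Phys. Rev. Lett. {\bf 100}, 126402 (2008); arXiv:0709.1355.
\bibitem{Lugan} P.~Lugan {\it et al.}, Phys. Rev. A {\bf 80}, 023605 (2009).
\bibitem{BA} M.~Berkane and S.~Ashhab, arXiv:2606.02291.
\bibitem{KK} E.~Korotyaev and P.~Kargaev, arXiv:0803.2200.
\bibitem{Kats} M.~A.~Kats, arXiv:2608.26633.
\bibitem{CS} W.~Craig and B.~Simon, Duke Math. J. {\bf 50}, 551 (1983).
\bibitem{MO} V.~A.~Marchenko and I.~V.~Ostrovskii, Math. USSR Sb. {\bf 26}, 493 (1975).
\bibitem{HR} I.~Hur and C.~Remling, arXiv:1108.5370.
\bibitem{Thouless} D.~J.~Thouless, J. Phys. C {\bf 5}, 77 (1972).
\bibitem{Hormander} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Theorem 4.1.9. A sequence of subharmonic functions that is locally bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. This function majorizes the upper limit of the subsequence at every point.
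\bibitem{Wahls} S.~Wahls, in {\it Proceedings of the European Conference on Optical Communication} (2017); V.~Vaibhav, arXiv:1806.03877.
\bibitem{TT} T.~Tao and C.~Thiele, {\it Nonlinear Fourier Analysis}, arXiv:1201.5129.
\bibitem{ATAF} P.~W.~Anderson, D.~J.~Thouless, E.~Abrahams, and D.~S.~Fisher, Phys. Rev. B {\bf 22}, 3519 (1980).
\bibitem{EY} A.~Eremenko and P.~Yuditskii, arXiv:0807.2054.
\end{thebibliography}
\end{document}
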